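# The Helgason–Johnson theorem of type BC for all line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan and Pasquale showed that, for real $|\ell|<\ell_{\max}$, the $\tau_{-\ell}$-hypergeometric function of type $BC_r$ is bounded exactly when its spectral parameter lies in the Helgason–Johnson tube. We determine the bounded functions for every complex $\ell$ and every rank. Their parameters form an explicit finite union of tubes of different dimensions, which reduces to the classical tube if and only if $|\operatorname{Re}\ell|\le 2\ell_{\max}$. We deduce this from a formula for the exact exponential growth of the Heckman–Opdam function at every spectral parameter. We also extend their sup-norm bound to all $\ell$, with an explicit constant.

## 1. Results

### 1.1 Setting and earlier work

Let $\mathbb N=\{0,1,2,\dots\}$. In $\mathbb R^r$ consider the positive roots $e_j$, $e_j\pm e_i$ $(i<j)$ and $2e_j$, with multiplicities $m_s,m_m,m_l$. The Weyl group $W$ consists of the signed permutations. Put
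$$a=\tfrac12(m_s+m_l-1),\quad b=\tfrac12(m_l-1),\quad k=\tfrac12m_m,\quad \rho_j=a+b+1+2k(j-1).$$
Let $F_\lambda=F^{a,b,k}_\lambda$, $\lambda\in\mathbb C^r$, be the Heckman–Opdam hypergeometric function, with $F_\lambda(0)=1$. The $\tau_{-\ell}$-hypergeometric function of [NP1] for the multiplicity $(2a,2k,1)$ is
$$F_{\ell,\lambda}=u^{-\ell}F_\lambda^{a,-\ell,k},\qquad u(x)=\prod_j\cosh x_j .$$
Set $\rho^0_j=a+1+2k(j-1)$ and $\ell_{\max}=a+1$. When $(2a,2k,1)$ is the multiplicity of a Hermitian symmetric space, the $F_{\ell,\lambda}$ are the spherical functions of its homogeneous line bundles.

For $\sigma\in\mathbb R^n$, let $T(\sigma)\subset\mathbb C^n$ be the set of points whose real part lies in the convex hull of the signed permutations of $\sigma$.

The best earlier results I know are the following.

- For nonnegative multiplicities, $F_\lambda$ is bounded if and only if $\lambda\in T(\rho)$. This is due to Helgason and Johnson [HJ] for symmetric spaces, and to Narayanan, Pasquale and Pusti [NPP] in general.
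- Theorem 5.1 of [NP1] assumes $a,k\ge0$, $\ell\in\mathbb R$ and $|\ell|<\ell_{\max}$. It states that $F_{\ell,\lambda}$ is bounded if and only if $\lambda\in T(\rho^0)$, and that then $|F_{\ell,\lambda}|\le1$. For $r>1$ even the endpoint $|\ell|=\ell_{\max}$ is left open there.
- The sequel [NP2] treats standard multiplicities ($m_m,\ m_s,\ m_s+2m_l>0$) and a two-parameter family of functions. For $F_{\ell,\lambda}$ its range is still $|\ell|<\ell_{\max}$.
- In rank one the answer can be read from Gauss's connection formula. For $SL(2,\mathbb R)$ it is a strip together with the discrete series parameters [RW, §3.1].
- For large real $\ell$, Shimeno [S] and Honda, Oda and Shimeno [HOS] developed the $L^2$ theory. The paper [HOS] classifies the square-integrable $F_\lambda$ and gives a sufficient condition for temperedness.

The recent boundedness theorem [B] and positive integral formula [MS] for the nonsymmetric kernel assume nonnegative multiplicities. They therefore do not reach large $\ell$.

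### 1.2 The bounded functions

Choose the sign so that $\operatorname{Re}(\pm b)\ge0$, and put
$$B=\pm b-a-1,\qquad \mu_0=B+2k .$$
For $0\le p\le r$, let $D_p$ be the finite set of *chains* $(\mu_1,\dots,\mu_p)$ such that $\operatorname{Re}\mu_j>0$ and
$$\mu_j=\mu_{j-1}-2k-2d_j,\qquad d_j\in\mathbb N\qquad(1\le j\le p).\tag{1}$$
The set $D_0$ consists of the empty chain. Such chains also index the Plancherel spectrum in [S, HOS]. Define
$$X(\sigma)=\bigcup_{p=0}^r W\cdot\big(D_p\times T(\sigma_{p+1},\dots,\sigma_r)\big).$$

**Theorem A.** *Let $a>-1$, $k\ge0$, $\ell\in\mathbb C$ and $b=-\ell$. Then $F_{\ell,\lambda}$ is bounded if and only if $\lambda\in X(\rho^0)$. Moreover, $X(\rho^0)=T(\rho^0)$ if and only if $|\operatorname{Re}\ell|\le2\ell_{\max}$.*

For example, take $Sp(2,\mathbb R)$, so that $r=2$, $a=0$, $k=\frac12$, and let $\ell=5$. Up to $W$, the bounded parameters are the tube $T(1,2)$, the two strips $\{2,4\}\times\{|\operatorname{Re}y|\le2\}$, and the isolated point $(4,3)$.

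**Theorem B.** *Let $a,k\ge0$.*

1. *For all $\ell\in\mathbb C$ and $\lambda\in T(\rho^0)$,*
$$|F_{\ell,\lambda}|\le\exp\Big(\frac{\pi r}{2}\operatorname{dist}\big(\ell,[-\ell_{\max},\ell_{\max}]\big)\Big).$$
2. *If $\ell\in\mathbb R$ and $\max_j|\operatorname{Re}\lambda_j|\le a+1+k(r-1)$, then $|F_{\ell,\lambda}|\le1$.*
3. *For a Hermitian symmetric space and $\ell\in\mathbb R$, we have $|F_{\ell,\lambda}|\le1$ for all $\lambda\in X(\rho^0)$.*

Theorems A and B(1) contain the whole of [NP1, Theorem 5.1], and their proofs do not use it. Part (3) follows from Theorem A by a standard argument. I do not know whether (3) holds for all $a,k\ge0$.

### 1.3 Exact growth

Assume $a>-1$, $k>0$ and $b\in\mathbb C$. Given $\lambda$, extract a chain from it greedily, as follows. Suppose $\mu_1,\dots,\mu_{j-1}$ have been chosen. Among the unused coordinates of $\lambda$ and their negatives, look for elements of $\mu_{j-1}-2k-2\mathbb N$ with positive real part. If there are none, stop. Otherwise let $\mu_j$ be the one with largest real part, and mark one corresponding coordinate as used.

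Let $p$ be the length of the resulting chain. A *normal form* of $\lambda$ is any
$$\nu=(-\mu_1,\dots,-\mu_p,\nu_{p+1},\dots,\nu_r)\in W\lambda,\qquad 0\le\operatorname{Re}\nu_{p+1}\le\dots\le\operatorname{Re}\nu_r .$$
The vector $\theta=\operatorname{Re}\nu$ is nondecreasing and is the same for all normal forms. Its first $p$ entries are negative and distinct.

Call $\lambda$ *exceptional* if $0\in\mu_p-2k-2\mathbb N$. Let $R(\nu)$ consist of those roots in the following list that are orthogonal to $\nu$:

- $e_j\pm e_i$ with $p<i<j$;
- $e_j$ with $j>p$, provided $\lambda$ is not exceptional.

Write $s_n(\eta)=\eta_n+\dots+\eta_r$ and $t_n=x_n-x_{n-1}$, with $x_0=0$. The closed chamber is $C=\{x:t_n\ge0\text{ for all }n\}$. Let $I$ be the set of $n$ such that $s_n(\alpha)\ne0$ for some normal form $\nu$ and some $\alpha\in R(\nu)$. Implied constants below are independent of $x$.

**Theorem C.** *Let $a>-1$, $k>0$, $b\in\mathbb C$ and $\lambda\in\mathbb C^r$. For $\sigma\in\mathbb R^r$ put $\Psi_\sigma(x)=e^{\langle\rho-\sigma,x\rangle}F_\lambda(x)$ on $C$.*

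1. *For some $N$, we have $|F_\lambda(x)|\lesssim e^{\langle\theta-\operatorname{Re}\rho,x\rangle}\prod_{n\in I}(1+t_n)^N$ on $C$.*
2. *For $0<q<\infty$, $\Psi_\sigma\in L^q(C,dx)$ if and only if $s_n(\theta)<s_n(\sigma)$ for all $n$.*
3. *If $\Psi_\sigma$ is bounded, then $s_n(\theta)\le s_n(\sigma)$ for all $n$. If these inequalities hold and are strict for $n\in I$, then $\Psi_\sigma$ is bounded. For real $b$, this sufficient condition is also necessary.*

Taking $\sigma=\rho$ classifies the bounded $F_\lambda$ for all real multiplicities with $m_s+m_l>-1$ and $m_m>0$.

The proof moves the multiplicities and $\lambda$ together, so as to preserve the relevant zeros of the $c$-function. This idea comes from the study of tempered functions in [O2, HOS]. The main new step is Lemma 4, which shows that the greedy choice gives a nonzero leading coefficient at every $\lambda$.

## 2. Preliminaries

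In §§2–4 we assume $a>-1$, $k>0$ and $b\in\mathbb C$. Put
$$\omega_n=e_n+\dots+e_r,\qquad C_1=\{x:t_n\ge1\text{ for all }n\},\qquad Q=\{\kappa:s_n(\kappa)\in2\mathbb N\text{ for all }n\}.$$
Then $x=\sum t_n\omega_n$ and $\langle\eta,x\rangle=\sum s_n(\eta)t_n$.

We use two facts from Heckman–Opdam theory. See [HS, Part I, §§1.3, 4.2, 4.4], and the summaries in [HOS, §1] and [NP1, §1.2 and Appendix A].

**(F1)** The function $F_\lambda(x)$ is $W$-invariant in $\lambda$ and in $x$. It is jointly holomorphic in $\lambda$ and the multiplicities, near the given multiplicities. In $x$ it extends holomorphically to a tube $|\operatorname{Im}x|<\epsilon_0$. For each homogeneous $W$-invariant polynomial $P$ we have $L_PF_\lambda=P(\lambda)F_\lambda$. Here $L_P$ is $P(\partial)$ plus lower order terms whose coefficients are polynomials in the functions $\coth\alpha(x)$.

**(F2)** Call $\lambda$ *generic* if $\lambda_j\notin\mathbb Z$ and $\lambda_j\pm\lambda_i\notin2\mathbb Z$ for all $j$ and all $i\ne j$. For generic $\lambda$, in the interior of $C$,
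$$e^{\langle\rho,x\rangle}F_\lambda(x)=\sum_{w\in W}c(w\lambda)\,e^{\langle w\lambda,x\rangle}\,\phi(w\lambda;e^{-2t_1},\dots,e^{-2t_r}).$$
The function $\phi$ is jointly holomorphic in $\lambda$, the multiplicities and a point of the open unit polydisc, except for at most simple poles on the nongeneric hyperplanes. It satisfies $\phi(\lambda;0)=1$. The $c$-function is
$$c(\lambda)=c_0\prod_jg_0(\lambda_j)\prod_{i<j}\gamma(\lambda_j,\lambda_i),$$
where
$$g_0(y)=\frac{2^{-y}\,\Gamma(y)}{\Gamma(\frac{y-B}2)\,\Gamma(\frac{y+B}2+a+1)},\qquad \gamma(y,y')=\prod_\pm\frac{\Gamma(\frac{y\pm y'}2)}{\Gamma(\frac{y\pm y'}2+k)}.$$
The factor $c_0$ depends only on the multiplicities, and is holomorphic and nonzero near the given ones.

The first lemma transfers estimates from $C_1$ to $C$ without using positivity.

**Lemma 1.** *Let $\xi=(1,2,\dots,r)$, and let $J(x)$ be the vector of all derivatives of $F_\lambda$ of order at most $r^2$. Then $|J(x)|\lesssim|J(x+\xi)|$ for $x\in C$.*

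*Proof.* The coinvariant algebra of $W$ has top degree $r^2$. So every monomial of degree $r^2+1$ lies in the ideal generated by the invariants of positive degree. Differentiating the equations in (F1), we obtain
$$\frac{d}{d\tau}J(x+\tau\xi)=M(x+\tau\xi)\,J(x+\tau\xi),$$
where the entries of $M$ are fixed polynomials in the functions $\coth\alpha$.

Fix $\epsilon\in(0,\frac12)$ with $2\epsilon|\xi|<\epsilon_0$ and $2\epsilon\,\alpha(\xi)\le\pi/2$ for all positive roots $\alpha$. In the strip $|\operatorname{Im}\tau|\le2\epsilon$, the function $\coth\alpha(x+\tau\xi)$ has the single pole $\tau_\alpha=-\alpha(x)/\alpha(\xi)\le0$. Its modulus there is $\lesssim1+|\tau-\tau_\alpha|^{-1}$.

There are at most $r^2$ such poles. Hence for some $\epsilon'\in[\epsilon,2\epsilon]$, both the circle $|\tau|=\epsilon'$ and the segment $[\epsilon',1]$ have distance at least $\epsilon/(3r^2)$ from all of them. On this circle and segment $M$ is bounded independently of $x$. Gronwall's inequality gives $|J(x+\tau\xi)|\lesssim|J(x+\xi)|$ on the circle. Since $J(x+\tau\xi)$ is holomorphic in the disc, the mean value property finishes the proof. ∎

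An *exponential series* is a sum $f=\sum_\eta f_\eta(x)e^{\langle\eta,x\rangle}$ in which:

- $\eta$ runs over a union of finitely many translates of $-Q$;
- the $f_\eta$ are polynomials of bounded degree, with coefficients $O(e^{\delta|\eta|})$ for every $\delta>0$.

It converges, with all derivatives, to an analytic function in the interior of $C$. We call $\eta$ an *exponent* if $f_\eta\neq0$. The next lemma is standard; compare [CM].

**Lemma 2.** *If $f=0$ on $C_1$, then all $f_\eta$ vanish. If $\eta$ is an exponent, then for each $n$:*

1. *if $f\in L^q(C_1)$ with $0<q<\infty$, then $\operatorname{Re}s_n(\eta)<0$;*
2. *if $f$ is bounded on $C_1$, then $\operatorname{Re}s_n(\eta)\le0$, with strict inequality when $f_\eta$ depends on $t_n$.*

*Proof.* Let $r=1$ and suppose there is an exponent. Let $\tau$ be the largest real part of an exponent, and $d$ the largest degree of an $f_\eta$ with $\operatorname{Re}\eta=\tau$. Then
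$$f(t)=t^de^{\tau t}(P(t)+o(1)),$$
where $P$ is a nonzero finite combination of unitary characters. The function $P$ is bounded and $|P|^2$ has positive mean. So $|P|$ is bounded away from zero on a set of infinite measure, and all the claims follow.

For $r>1$ use induction. Collect terms as $f=\sum_{s,d}t_n^de^{st_n}f_{s,d}(t')$, where $t'$ denotes the other variables. If $f_\eta$ contains the power $t_n^d$, then by induction the analytic function $f_{s_n(\eta),d}$ is nonzero almost everywhere. Apply the one-variable case at such a $t'$, using Fubini's theorem for (1). ∎

## 3. The exponents of $F_\lambda$

### 3.1 A deformation

In this subsection let $\nu=(-\mu_1,\dots,-\mu_p,\nu_{p+1},\dots,\nu_r)$ be any element of $W\lambda$ such that

- the $\mu_j$ satisfy (1);
- $\operatorname{Re}\nu$ is nondecreasing, and $\operatorname{Re}\nu_j\ge0$ for $j>p$.

The $\mu_j$ need not be chosen greedily, and we allow $\mu_p=0$.

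Keep $a$ fixed, and for small complex $z$ put
$$B(z)=B+pz,\qquad k(z)=k+\tfrac z2,\qquad \mu_j(z)=\mu_j+(p+1-j)z\quad(0\le j\le p).$$
Then $\mu_0(z)=B(z)+2k(z)$, and (1) holds with the same $d_j$. Also
$$\mu_p(z)-2k(z)=\mu_p-2k.\tag{2}$$
Let $\zeta=(-p,\dots,-1,p+1,\dots,r)$ and $\nu(z)=\nu+z\zeta$. The first $p$ coordinates of $\nu(z)$ are the $-\mu_j(z)$. Since the $|\zeta_j|$ are distinct and nonzero, $\nu(z)$ is generic for small $z\neq0$. Write $c_z$ for the $c$-function of the deformed multiplicities. Finally put
$$W_p=\{w\in W:we_j\in\{e_1,\dots,e_r\}\text{ for }j\le p\},\qquad S_\eta=\{w\in W_p:w\nu-\eta\in Q\}.$$

**Lemma 3.** *The function $e^{\langle\rho,x\rangle}F_\lambda(x)$ is an exponential series $\sum f_\eta e^{\langle\eta,x\rangle}$ with the following properties.*

1. *Every exponent $\eta$ has $S_\eta\ne\emptyset$. For $w\in S_\eta$ and all $n$,*
$$\operatorname{Re}s_n(\eta)\le\operatorname{Re}s_n(w\nu)\le\operatorname{Re}s_n(\nu).$$
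2. *If $w^{-1}\omega_n$ is the same for all $w\in S_\eta$, then $f_\eta$ is independent of $t_n$.*
3. *We have*
$$f_\nu(x)=\lim_{z\to0}\sum_{w\in W_p,\ w\nu=\nu}c_z(\nu+zw\zeta)\,e^{z\langle w\zeta,x\rangle}.$$

*Proof.* We first show that $c_z(w\nu(z))=0$ for $w\notin W_p$ and small $z\ne0$. All numerator gamma factors are finite, by genericity. Let $j\le p$ be the first index whose sign is changed by $w$, so that $\mu_j(z)$ is a coordinate of $w\nu(z)$. If $j=1$, the denominator contains
$$\Gamma\big(\tfrac12(\mu_1(z)-B(z))\big)=\Gamma(-d_1).$$
If $j>1$, then $-\mu_{j-1}(z)$ is also a coordinate, and the denominator contains
$$\Gamma\big(\tfrac12(\mu_j(z)-\mu_{j-1}(z))+k(z)\big)=\Gamma(-d_j).$$
In both cases the $c$-function vanishes.

The deformed expansion (F2) is therefore a sum over $W_p$. Expand $\phi$ in its power series, and let $h_{w,\kappa}(z)$ be the coefficient of $e^{-\langle\kappa,x\rangle}$ in $c_z(w\nu(z))\,\phi(w\nu(z);\cdot)$. The deformed expansion becomes
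$$\sum_\eta P_\eta(z,x)e^{\langle\eta,x\rangle},\qquad P_\eta(z,x)=\sum_{w\in S_\eta}h_{w,w\nu-\eta}(z)\,e^{z\langle w\zeta,x\rangle}.$$
By (F2), the $h_{w,\kappa}$ are holomorphic on a common punctured disc, with poles of bounded order at $0$. By Cauchy's estimates they are $O(e^{\delta|\kappa|})$ on a small circle about $0$, for every $\delta>0$. So each Laurent coefficient in $z$ can be computed termwise, and is an exponential series.

By (F1), the total is holomorphic at $z=0$. By the uniqueness in Lemma 2, so is each $P_\eta$. Put $f_\eta=P_\eta(0,\cdot)$.

(1) Clearly $f_\eta=0$ if $S_\eta$ is empty, and the first inequality follows from the definition of $Q$. For $w\in W_p$, the vector $v=w^{-1}\omega_n$ has exactly $r-n+1$ nonzero entries. They equal $\pm1$, and $v_j\ge0$ for $j\le p$. Hence
$$\operatorname{Re}s_n(w\nu)=\sum_jv_j\operatorname{Re}\nu_j\le\sum_j|v_j|\operatorname{Re}\nu_j\le\operatorname{Re}s_n(\nu).\tag{3}$$

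(2) If $w^{-1}\omega_n=v$ on $S_\eta$, then $\partial P_\eta/\partial t_n=z\langle\zeta,v\rangle P_\eta$. Set $z=0$.

(3) By the inequality (3), $S_\nu=\{w\in W_p:w\nu=\nu\}$. Also $h_{w,0}(z)=c_z(w\nu(z))$. ∎

By Lemma 2, the polynomials $f_\eta$ do not depend on the choice of $(\nu,p)$. We will use different choices for different purposes.

### 3.2 The greedy exponent occurs

From now on $p$, $\mu_j$ and $\theta$ are those of §1.3. Call a normal form *good* if no nonzero $\nu_j$ with $j>p$ lies in $\mu_p-2k-2\mathbb N$. By the stopping rule, such a $\nu_j$ would have to equal $i\operatorname{Im}B$. Thus every normal form is good when $b$ is real. Otherwise we obtain a good one by changing the signs of the offending coordinates.

**Lemma 4.** *Let $\nu$ be a good normal form. Then $f_\nu\neq0$, and its top homogeneous part is a nonzero multiple of $\Pi(x)=\prod_{\alpha\in R(\nu)}\alpha(x)$.*

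*Proof.* An element of $W_p$ that fixes $\nu$ fixes $e_1,\dots,e_p$, because each of $\theta_1,\dots,\theta_p$ occurs only once in $\theta$. So the sum in Lemma 3(3) runs over the stabilizer $W'$ of $\nu$ in the group of signed permutations of the last $r-p$ coordinates. We therefore study $c_z(-\mu(z),y)$ for $y=(y_{p+1},\dots,y_r)$ near $(\nu_{p+1},\dots,\nu_r)$.

Suppress $z$ from the notation, and put $g_n(y)=g_0(y)\prod_{i=1}^n\gamma(y,\mu_i)$ for scalar $y$. Then
$$c(-\mu,y)=c_0\prod_{j\le p}g_{j-1}(-\mu_j)\prod_{j>p}g_p(y_j)\prod_{p<i<j}\gamma(y_j,y_i).\tag{4}$$
We have
$$\frac{y-B}2=\frac{y-\mu_0}2+k,\qquad \frac{y-\mu_{i-1}}2+k=\frac{y-\mu_i}2-d_i .$$
So the gamma factors telescope:
$$g_n(y)=\frac{\Gamma(y)}{\Gamma(\frac{y-\mu_n}2+k)}\,U_n(y),$$
$$U_n(y)=\frac{2^{-y}}{\Gamma(\frac{y+B}2+a+1)}\prod_{i=1}^n\left[\frac{\Gamma(\frac{y+\mu_i}2)}{\Gamma(\frac{y+\mu_i}2+k)}\prod_{s=1}^{d_i}\Big(\frac{y-\mu_i}2-s\Big)\right].$$
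We examine the three products in (4) near $z=0$.

*The factors with $j\le p$.* Since $\frac12(-\mu_j-\mu_{j-1})+k=-\mu_j-d_j$, we get
$$g_{j-1}(-\mu_j)=U_{j-1}(-\mu_j)\prod_{s=1}^{d_j}(-\mu_j-s).$$
At $z=0$ all linear factors here have negative real part. All gamma arguments are positive, because $B-\mu_j\ge0$ and $\mu_i-\mu_j>0$ for $i<j$. So this factor is holomorphic and nonzero at $z=0$.

*The factors with $j>p$.* At $(z,y_j)=(0,\nu_j)$, all gamma arguments in $U_p$ have positive real part, since $\operatorname{Re}B\ge-a-1$. A linear factor of $U_p$ vanishes only if $\nu_j=\mu_i+2s$ with $1\le s\le d_i$. In that case $\nu_j$ would have been a larger candidate than $\mu_i$ at step $i$, contradicting the greedy choice. So $U_p$ is holomorphic and nonzero near $(0,\nu_j)$.

The remaining quotient $\Gamma(y)/\Gamma(\frac{y-\mu_p}2+k)$ is independent of $z$, by (2). At $\nu_j\ne0$ it is finite and nonzero, because $\nu$ is good. At $\nu_j=0$ it is finite and nonzero if $\lambda$ is exceptional, and has a simple pole otherwise.

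*The factors $\gamma(y_j,y_i)$.* We have $\operatorname{Re}(\nu_j\pm\nu_i)\ge0$ and $k>0$. So these factors have no zeros near our point. They have a simple pole along $y_j\pm y_i=0$ when that hyperplane contains the point, and no other singularity there.

Altogether $c_z(-\mu(z),y)=h(z,y)/\Pi(y)$, where $h$ is holomorphic with value $h_0\ne0$ at our point. Let $d=|R(\nu)|$. Then $\Pi(\nu+zw\zeta)=z^d\,\Pi(w\zeta)$. So $f_\nu$ has degree at most $d$, and its part of degree $d$ is
$$\frac{h_0}{d!}\sum_{w\in W'}\frac{\langle w\zeta,x\rangle^d}{\Pi(w\zeta)}.$$

We finish with Harish-Chandra's argument, also used in [NPP]. The set $R(\nu)$ is a positive system of a root system whose reflections lie in $W'$. The displayed polynomial changes sign under these reflections, so it is a multiple of $\Pi$. Applying $\Pi(\partial)$ to it gives $h_0|W'|\ne0$. ∎

### 3.3 Polynomial factors

**Lemma 5.** *If $n\notin I$ and $\operatorname{Re}s_n(\eta)=s_n(\theta)$, then $f_\eta$ is independent of $t_n$.*

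*Proof.* We apply Lemma 3 to a normal form $\nu$, with one modification. If $\lambda$ is exceptional and has a zero coordinate, we choose $\nu_{p+1}=0$ and use $p+1$ in place of $p$. This is allowed, since $\mu_{p+1}=0$ satisfies (1).

Let $w\in S_\eta$ and $v=w^{-1}\omega_n$. By Lemma 3(2), it suffices to show that $\eta$ determines $v$. Put
$$Z=\{j:\theta_j=\max(\theta_n,0)\}.$$
Equality holds throughout (3). Hence $v_j\ne0$ if $\theta_j>\theta_n$, $v_j=0$ if $\theta_j<\theta_n$, and $v_j\ge0$ if $\theta_j\ne0$. The negative $\theta_j$ are distinct, so $v$ agrees with $\omega_n$ outside $Z$.

The last $r-n+1$ coordinates of $w\nu$ are the $v_j\nu_j$ with $v_j\ne0$, and $\operatorname{Im}w\nu=\operatorname{Im}\eta$. Therefore $\eta$ determines the multiset
$$\{v_j\operatorname{Im}\nu_j: j\in Z,\ v_j\ne0\}.\tag{5}$$

*Case $\theta_n>0$.* Here $v_j\in\{0,1\}$ on $Z$. If $n=\min Z$, then $v=\omega_n$. Otherwise the $\nu_j$ with $j\in Z$ are distinct: two equal ones could be moved to the two ends of $Z$, which would give $n\in I$. So (5) determines $v$.

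*Case $\theta_n\le0$.* We may assume $Z\neq\emptyset$, and then $n\le m:=\max Z$. There is no relation $\nu_i=\pm\nu_j$ with $i\ne j$ in $Z$. Otherwise some normal form $\nu'$ would have $e_{m-1}+e_m\in R(\nu')$, which would give $n\in I$.

Likewise, a zero coordinate can occur only if $\lambda$ is exceptional, since otherwise some $R(\nu')$ would contain $e_m$. In the exceptional case the zero coordinate is $\nu_{p+1}$, and $v_{p+1}\ge0$ by our modification. Again (5) determines $v$. ∎

## 4. Proof of Theorem C

(1) For an exponent $\eta$ put $\varepsilon_n=s_n(\theta)-\operatorname{Re}s_n(\eta)$. These numbers are nonnegative by Lemma 3(1). Their positive values are bounded away from zero, and $|\eta|\lesssim1+\sum_n\varepsilon_n$ uniformly in $\eta$.

Let $N$ bound the degrees of the $f_\eta$. If $\varepsilon_n>0$, $d\le N$ and $t_n\ge1$, then
$$t_n^de^{-\varepsilon_nt_n}\lesssim e^{-\varepsilon_n/2},$$
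again uniformly in $\eta$. If $\varepsilon_n=0$ and $n\notin I$, then only $d=0$ occurs, by Lemma 5. Summing over $\eta$ gives
$$|e^{\langle\rho,x\rangle}F_\lambda(x)|\lesssim e^{\langle\theta,x\rangle}\prod_{n\in I}t_n^N\qquad(x\in C_1).$$
Termwise differentiation preserves all the properties used, so the same bound holds for each derivative. Since $C+\xi=C_1$, Lemma 1 gives (1).

(2) and (3). Sufficiency follows from (1). For necessity, take a good normal form $\nu$. By Lemma 4, $\nu-\sigma$ is an exponent of $\Psi_\sigma$, and Lemma 2 gives the inequalities.

Finally let $b$ be real and $n\in I$. Choose a normal form $\nu$ with $s_n(\alpha)\ne0$ for some $\alpha\in R(\nu)$. It is good, and its polynomial $\Pi$ depends on $t_n$. By Lemma 4, so does $f_\nu$. If $\Psi_\sigma$ is bounded, Lemma 2 then gives $s_n(\theta)<s_n(\sigma)$. ∎

## 5. Proof of Theorem A

**Proposition 6.** *Let $a>-1$, $k>0$, $b\in\mathbb C$ and $0<\sigma_1<\dots<\sigma_r$. Then $\Psi_\sigma$ is bounded if and only if $\lambda\in X(\sigma)$.*

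*Proof.* We show that both conditions are equivalent to
$$s_n(\theta)\le s_n(\sigma)\qquad(1\le n\le r).\tag{6}$$

Boundedness implies (6) by Theorem C. Conversely, assume (6), and suppose equality holds at $n$. Comparing with the neighbouring inequalities gives $\theta_n\ge\sigma_n>0$ and, if $n>1$, $\theta_{n-1}\le\sigma_{n-1}<\theta_n$. Let $\nu$ be any normal form. A root $e_j-e_i\in R(\nu)$ has $\theta_i=\theta_j$, so it cannot satisfy $i<n\le j$. A root $e_j+e_i$ or $e_j$ in $R(\nu)$ has $\theta_j=0$, so $j<n$. Hence $n\notin I$, and $\Psi_\sigma$ is bounded by Theorem C.

Recall that for nonnegative nondecreasing real vectors $y,\sigma'$, we have $y\in T(\sigma')$ if and only if every tail sum of $y$ is at most the corresponding tail sum of $\sigma'$. Thus the inequalities (6) with $n>p$ imply $\lambda\in X(\sigma)$.

Conversely, let $\lambda\in X(\sigma)$. Then $W\lambda$ contains a point $\tilde\nu=(-\tilde\mu,y)$ with $\tilde\mu\in D_{\tilde p}$ and $y\in T(\sigma_{\tilde p+1},\dots,\sigma_r)$, where $\operatorname{Re}y$ is nonnegative and nondecreasing. Since $-\operatorname{Re}\tilde\mu_j<0<\sigma_j$, we have $\operatorname{Re}s_n(\tilde\nu)\le s_n(\sigma)$ for all $n$. Lemma 3(1), applied to $(\tilde\nu,\tilde p)$, shows that every exponent satisfies $\operatorname{Re}s_n(\eta)\le s_n(\sigma)$. By Lemma 4, some exponent has real part $\theta$. This proves (6). ∎

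**The case $k>0$.** With $b=-\ell$ we have $\rho=\rho^0-\ell\omega_1$. On $C$, the function $u$ is comparable to $e^{x_1+\dots+x_r}$. So $|F_{\ell,\lambda}|$ is comparable to $|\Psi_{\rho^0}|$, and Proposition 6 applies. This covers $r=1$ completely, since $k$ plays no role there.

**The case $k=0$.** The operators $L_P$ are now symmetric polynomials in the rank-one operators of the separate variables. By uniqueness of the normalized invariant eigenfunction,
$$F_{\ell,\lambda}(x)=\frac1{r!}\sum_{g\in S_r}\prod_j\varphi_{g(j)}(x_j),$$
where $\varphi_j$ is the rank-one function $F_{\ell,\lambda_j}$. This is bounded if all the $\varphi_j$ are.

Conversely, the distinct functions among the $\varphi_j$ have distinct eigenvalues, so they are linearly independent. Choose finite combinations $\Lambda_j$ of point evaluations with $\Lambda_j\varphi_i=1$ if $\varphi_i=\varphi_j$, and $\Lambda_j\varphi_i=0$ otherwise. Applying $\Lambda_j$ in the variable $x_j$ for every $j\ne i$ turns $F_{\ell,\lambda}$ into a positive multiple of $\varphi_i(x_i)$. So boundedness of $F_{\ell,\lambda}$ implies that of each $\varphi_i$.

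By the rank-one case, $F_{\ell,\lambda}$ is bounded exactly when every $\lambda_j$ lies in $T(a+1)\cup D_1\cup(-D_1)$. For $k=0$ this says that $\lambda\in X(\rho^0)$.

**The threshold.** Let $k\ge0$ and $0<\sigma_1\le\dots\le\sigma_r$. If $\operatorname{Re}B\le\sigma_1$, every chain has $0<\operatorname{Re}\mu_j\le\sigma_j$. Then
$$D_p\times T(\sigma_{p+1},\dots,\sigma_r)\subset T(\sigma_1)\times\dots\times T(\sigma_p)\times T(\sigma_{p+1},\dots,\sigma_r)\subset T(\sigma),$$
so $X(\sigma)=T(\sigma)$.

If $\operatorname{Re}B>\sigma_1$, the point $(B,\sigma_2,\dots,\sigma_r)$ lies in $X(\sigma)$. It does not lie in $T(\sigma)$, because the sum of its real parts exceeds $s_1(\sigma)$.

For $\sigma=\rho^0$ and $b=-\ell$, the condition $\operatorname{Re}B\le\sigma_1$ reads $|\operatorname{Re}\ell|\le2(a+1)$. This proves Theorem A. ∎

We record two further consequences.

**Corollary 7.** *For real multiplicities with $m_m>0$, $m_s+2m_l>0$ and $m_s+m_l>-1$, the function $F_\lambda$ is bounded if and only if $\lambda\in T(\rho)$.*

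*Proof.* Here $\rho_1=a+b+1>0$ and $B=|b|-a-1\le\rho_1$. Apply Proposition 6 and the threshold computation with $\sigma=\rho$. ∎

This weakens the hypothesis $m_s>0$ of [NP2] to $m_s+m_l>-1$.

**Corollary 8.** *Let $a\ge0$, $k>0$, $\ell\in\mathbb C$ and $0<q<\infty$. Let $\delta=\prod_{\alpha>0}|\sinh\alpha|^{m_\alpha}$ for the multiplicity $(2a,2k,1)$. Then $F_{\ell,\lambda}\in L^q(\delta\,dx)$ if and only if $s_n(\theta)<(1-\frac2q)s_n(\rho^0)$ for all $n$.*

*Proof.* We have $\delta\lesssim e^{2\langle\rho^0,x\rangle}$ on $C$, and the two are comparable on $C_1$. Apply Theorem C(2) with $\sigma=(1-\frac2q)\rho^0$, noting that its proof of necessity uses only $C_1$. ∎

## 6. Proof of Theorem B

We adapt Opdam's energy method [O1, Proposition 6.1]. The new ingredient is a change of unknown that makes the dependence on $\ell$ skew-symmetric.

Take the multiplicity $m=(2a+2\ell,2k,1-2\ell)$. Since $m_s+m_l\ge0$ and $m_m\ge0$, Opdam's nonsymmetric function $G=G_\lambda$ exists; see [O1, Theorem 3.15] and [NP1, Appendix A]. It is analytic, $G(0)=1$, and its $W$-average is $F_\lambda$.

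Let $\mathcal E=\sum y_j\partial_j$, and let $r_\alpha$ be the reflection in $\alpha$. The Cherednik equation at a regular point $y$, in the direction $y$, is
$$\mathcal EG(y)=\langle\lambda,y\rangle G(y)+\sum_{\alpha>0}\frac{m_\alpha}2\alpha(y)\Big[(1+\coth\alpha(y))G(r_\alpha y)-\coth\alpha(y)\,G(y)\Big].$$
Put $A=a+\frac12$ and $\beta=\frac12-\ell$. Since $2\coth2s=\coth s+\tanh s$, the roots $e_j$ and $2e_j$ together contribute
$$y_j\Big[e^{y_j}\Big(\frac A{\sinh y_j}+\frac\beta{\cosh y_j}\Big)G(r_{e_j}y)-(A\coth y_j+\beta\tanh y_j)\,G(y)\Big].$$

From now on $\alpha$ runs only over the roots $e_j$ and $e_j\pm e_i$. Let $k_\alpha=A$ for $\alpha=e_j$, and $k_\alpha=k$ otherwise. Then $\sum k_\alpha\alpha=\rho^0-\frac12\omega_1$. Put
$$\psi_\alpha=\frac{k_\alpha\,\alpha(y)}{\sinh\alpha(y)}\ge0,\qquad \chi_\alpha=\begin{cases}e^{\alpha(y)}&\text{if }\alpha=e_j-e_i,\\ 1&\text{otherwise.}\end{cases}$$
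The function $H(y)=e^{-s_1(y)/2}u(y)^\beta G(y)$ then satisfies
$$\mathcal EH(y)=\langle\lambda-\rho^0,y\rangle H(y)+\sum_\alpha\psi_\alpha\big[\chi_\alpha H(r_\alpha y)-e^{-\alpha(y)}H(y)\big]+\beta\sum_j\frac{y_j}{\cosh y_j}H(r_{e_j}y).\tag{7}$$
Moreover,
$$F_{\ell,\lambda}(x)=\frac{u(x)^{-1/2}}{|W|}\sum_we^{s_1(wx)/2}H(wx),\qquad \frac1{|W|}\sum_we^{s_1(wx)}=u(x).\tag{8}$$
By continuity it suffices to consider regular $x$.

**Proof of (1).** Since $F_{\ell,\lambda}=F_{-\ell,\lambda}$ [NP1, §3], we may assume $\operatorname{Re}\ell\ge0$. Then
$$\Delta:=\operatorname{dist}(\beta,[-A,A])=\operatorname{dist}(\ell,[-\ell_{\max},\ell_{\max}]).$$
Define
$$h(y)=\frac1{r!}\sum_{g\in S_r}|H(gy)|,\qquad E(x)=\frac1{|W|}\sum_wh(wx)^2 .$$
Then $E(0)=1$. Since $s_1$ is symmetric, (8) and the Cauchy–Schwarz inequality give $|F_{\ell,\lambda}|^2\le E$.

The functions $|H|$, $h$ and $E$ are locally Lipschitz on rays. The following inequalities hold almost everywhere on each regular ray. If $\mathcal EH=cH+f$, then $\mathcal E|H|\le(\operatorname{Re}c)|H|+|f|$. Apply this to (7) and average over $S_r$.

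For $\alpha=e_j-e_i$, the terms $\psi_\alpha\big[e^{\alpha(y)}|H(r_\alpha y)|-e^{-\alpha(y)}|H(y)|\big]$ cancel in pairs. The other roots are permuted by $S_r$. Writing $L=|\operatorname{Re}\lambda-\rho^0|$, we get
$$\mathcal Eh(y)\le L|y|\,h(y)+\sum_{\alpha=e_j,\ e_i+e_j}\big[\tilde\psi_\alpha(y)\,h(r_\alpha y)-\psi_\alpha e^{-\alpha(y)}h(y)\big].$$
Here $\tilde\psi_{e_j}(y)=|\psi_{e_j}+\beta y_j/\cosh y_j|$, and $\tilde\psi_\alpha=\psi_\alpha$ for $\alpha=e_i+e_j$.

Multiply by $h(y)$, sum over $y\in Wx$, and for each $\alpha$ pair $y$ with $y'=r_\alpha y$. For $\alpha=e_i+e_j$, a pair contributes
$$-\psi_\alpha\big(e^{-\alpha(y)/2}h(y)-e^{\alpha(y)/2}h(y')\big)^2\le0 .$$
For $\alpha=e_j$, write $\beta=\beta_0+\beta_1$ with $\beta_0\in[-A,A]$ and $|\beta_1|=\Delta$. Since $|\beta_0y_j|/\cosh y_j\le\psi_\alpha$, we have
$$\tilde\psi_\alpha(y)+\tilde\psi_\alpha(y')\le2\psi_\alpha+\frac{2\Delta|y_j|}{\cosh y_j}.$$
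Completing the same square, the pair contributes at most $\frac{\Delta|y_j|}{\cosh y_j}\big(h(y)^2+h(y')^2\big)$. Hence
$$\tfrac12\,\mathcal EE(x)\le\Big(L|x|+\Delta\sum_j\frac{|x_j|}{\cosh x_j}\Big)E(x).$$
Integrate along the segment from $0$ to $x$, using $\int_0^\infty ds/\cosh s=\pi/2$. This gives
$$|F_{\ell,\lambda}(x)|\le\exp\big(|\operatorname{Re}\lambda-\rho^0|\,|x|+\tfrac{\pi r}2\Delta\big).\tag{9}$$

Fix $x$, and let $M(\eta)=\sup_{\operatorname{Re}\lambda=\eta}|F_{\ell,\lambda}(x)|$ for $\eta\in\mathbb R^r$. This function is $W$-invariant, and it is locally bounded by (9). By the three lines theorem it is log-convex. On the convex hull of $W\rho^0$ it is therefore at most $M(\rho^0)\le e^{\pi r\Delta/2}$.

**Proof of (2).** Now $\beta$ is real. First take
$$\operatorname{Re}\lambda=\rho^0-k\sum_{i<j}(e_j-e_i)=(a+1+k(r-1))\,\omega_1 .$$
Let $E'(x)=|W|^{-1}\sum_w|H(wx)|^2$. By (8), $|F_{\ell,\lambda}|^2\le E'$.

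In (7), absorb the real part of the first coefficient into the terms with $\alpha=e_j-e_i$. These become
$$\psi_\alpha\big[e^{\alpha(y)}H(r_\alpha y)-\cosh\alpha(y)\,H(y)\big].$$
Multiply by $\overline{H(y)}$, take real parts, sum over $y\in Wx$, and pair $y$ with $y'=r_\alpha y$. The terms containing $\beta$ cancel, because $y_j/\cosh y_j$ is odd. A pair for $\alpha=e_j-e_i$ contributes
$$-\psi_\alpha\cosh\alpha(y)\,|H(y)-H(y')|^2.$$
A pair for any other root contributes
$$-\psi_\alpha\,\big|e^{-\alpha(y)/2}H(y)-e^{\alpha(y)/2}H(y')\big|^2.$$
So $\mathcal EE'\le0$, and $E'\le E'(0)=1$. Thus $M\le1$ at the vertices of the cube in (2). By log-convexity, $M\le1$ on the whole cube.

**Proof of (3).** Here $F_{\ell,\lambda}$ is the restriction of a $\tau_{-\ell}$-spherical function $\varphi$ on the group [NP1, §3.1]. It satisfies the usual functional equation
$$\varphi(g)\varphi(g')=\int_{K/Z}\varphi(g\kappa g')\,\tau_\ell(\kappa)\,d\kappa,$$
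where $Z$ is the centre of the group and $d\kappa$ has total mass one. For real $\ell$ the character $\tau_\ell$ is unitary. Hence $\sup|\varphi|=\sup|F_{\ell,\lambda}|$ by the Cartan decomposition, and this number is finite by Theorem A. The functional equation gives $(\sup|\varphi|)^2\le\sup|\varphi|$, so $\sup|\varphi|\le1$. ∎
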